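\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathcal H}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Hdim}{\operatorname{Hdim}}
\newcommand{\nue}{\operatorname{NUE}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-unique ergodicity with prescribed periods]{Non-uniquely ergodic foliations occur in almost every cohomology class, with Hausdorff codimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

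\begin{abstract}
We show that almost every real cohomology class on a closed surface of genus $g\ge2$ contains, for each $k\le g$, a closed one-form whose foliation is minimal and has exactly $k$ ergodic measures. In almost every real Rel leaf of the principal stratum, the surfaces with minimal, non-uniquely ergodic vertical flow have Hausdorff codimension exactly $1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$. A \emph{translation surface} structure on $S$ is a nonzero one-form $\om=dx+i\,dy$ that is holomorphic for some complex structure. Its \emph{vertical flow} moves points at unit speed along the leaves of the closed form $\operatorname{Re}\om$, and preserves area. The flow is \emph{minimal} if every half-infinite orbit is dense. When $g=1$, the class $[\operatorname{Re}\om]\in H^1(S;\R)$ decides the dynamics, which is either periodic or uniquely ergodic. In general a minimal flow has at most $g$ ergodic probability measures (Katok \cite{Katok}), and this bound is attained (Sataev \cite{Sataev}). Having more than one is rare:

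\begin{theorem*}[Masur \cite{Masur82}, Veech \cite{Veech82}]
In every stratum, the vertical flow of almost every translation surface is uniquely ergodic.
\end{theorem*}

Here ``almost every'' refers to all the periods of $\om$, including its integrals between different zeros. This paper is about what can happen once the class in $H^1(S;\R)$ is fixed. If $\Sigma$ is the set of zeros, a vector $u$ in $\mathfrak R=\R^\Sigma/\text{constants}$ determines the \emph{real Rel} deformation $\Rel_u\om$, in which each zero $z$ is moved horizontally by $u(z)$. This changes the vertical flow but not the absolute periods. For a linear subspace $V\subset\mathfrak R$ put
$$\nue(\om,V):=\{u\in V:\text{ the vertical flow of }\Rel_u\om\text{ is minimal and not uniquely ergodic}\}.$$
The earliest minimal, non-uniquely ergodic examples were found along such a deformation.

\begin{theorem*}[Veech \cite{Veech69}]
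Let $\alpha$ be irrational. There is a $t$ for which the map
$$(x,j)\mapsto\bigl(x+\alpha,\ j+\mathbf 1_{[0,t)}(x)\bigr)\quad\text{of}\quad\R/\Z\times\Z/2\Z$$
is minimal and not uniquely ergodic if and only if $\alpha$ has unbounded partial quotients.
\end{theorem*}

\noindent These maps are sections of flows in genus two with period group $\Z+\alpha\Z$, and $t$ is the Rel parameter. Their classes are pulled back from a torus, so they form a null set. Our first result is that the phenomenon is typical, and that a typical class imposes no restriction on the number of ergodic measures.

\begin{thm}\label{thm:class}
Let $g\ge2$. For Lebesgue almost every $\xi\in H^1(S;\R)$ and every $k\in\{1,\dots,g\}$ there is a translation surface structure $\om$ on $S$, with simple zeros and $[\operatorname{Re}\om]=\xi$, whose vertical flow is minimal and has exactly $k$ ergodic probability measures.
\end{thm}

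\noindent We also find the size of the set of non-uniquely ergodic deformations. In the principal stratum $\hh(1,\dots,1)$ the space $\mathfrak R$ has dimension $2g-3$, and we have:

\begin{thm}\label{thm:dim}
Let $g\ge2$ and let $V\subset\mathfrak R$ have dimension $m\ge1$. For almost every $\om\in\hh(1,\dots,1)$,
$$\Hdim(\nue(\om,V))=m-1.$$
Moreover, the $(m-1)$-dimensional Hausdorff measure of $\nue(\om,V)$ is not $\sigma$-finite in any nonempty open subset of $V$.
\end{thm}

\noindent Thus on almost every real Rel line the set in question is dense and uncountable, but has dimension $0$. Theorem \ref{thm:class} and the lower bound in Theorem \ref{thm:dim} both come from the next statement.

\begin{thm}\label{thm:k}
Let $k\ge2$, and let $\hh$ be a stratum in which $p_1,q_1,\dots,p_{k-1},q_{k-1}$ are distinct simple zeros. Let $V\subset\mathfrak R$ be a subspace for which
\begin{equation}\label{eq:transverse}
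V\to\R^{k-1},\qquad u\mapsto\bigl(u(q_j)-u(p_j)\bigr)_{j}
\end{equation}
is an isomorphism. Then almost every $\om\in\hh$ has the following property. Given countably many affine hyperplanes of $V$, there is a dense set of $u\in V$, lying on none of them, for which the vertical flow of $\Rel_u\om$ is minimal, has exactly $k$ ergodic probability measures, and is not ergodic for area.
\end{thm}

\noindent The upper bound needs no assumption on the zeros.

\begin{thm}\label{thm:upper}
Let $\hh$ be any stratum and let $V\subset\mathfrak R$ have dimension $m\ge1$. For almost every $\om\in\hh$, the set of $u\in V$ for which the vertical flow of $\Rel_u\om$ is not uniquely ergodic has Hausdorff and packing dimension at most $m-1$.
\end{thm}

\begin{rem}
Minsky and Weiss \cite{MW} raised the general problem of how the non-uniquely ergodic set meets a given line or curve, and treated the lines that are horocycle orbits. When a fixed surface is rotated, the non-uniquely ergodic directions have dimension at most $\frac12$ (Masur \cite{Masur92}), and almost surely positive dimension (Masur and Smillie \cite{MS}). Gottlieb Fenves \cite{GF} recently proved that the almost sure value is $\frac12$ in every stratum of genus at least two, and that the non-ergodic surfaces have codimension $\frac12$ in the stratum; see \cite{GF} for the earlier special cases. Theorem \ref{thm:dim} is the corresponding result for real Rel, and the answer is different.

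The constructions with prescribed absolute periods that we know of are finite skew products, as in the work of Veech, of Merrill \cite{Merrill}, and of Ferenczi and Hubert \cite{FH}. Their classes lie in proper rational subspaces. Theorem \ref{thm:class} also does not follow from the codimension $\frac12$ result and Marstrand's projection theorem, since the latter says nothing about the single projection along $\mathfrak R$.
\end{rem}

\begin{rem}
We do not identify the exceptional classes in Theorem \ref{thm:class}. There are some: a multiple of an integral class carries no minimal foliation. Outside the principal stratum, our proof of the lower bound applies only when some $u\in V$ takes different values at two simple zeros.
\end{rem}

\subsection{Outline of proof}
We work with surfaces that are cut by vertical slits into $k$ invariant pieces, $k-1$ of which are tori. Such surfaces are dense in almost every Rel leaf. On such a surface the slits shrink under the Teichm\"uller flow, so we can wait as long as we like for a favorable position of the pieces. We wait until one torus has a very short vector and the piece adjacent to it has a nearly vertical cylinder. At that moment a small Rel deformation opens the slit and makes a new slit exactly vertical, while the homology classes of the invariant measures hardly move (Section \ref{sec:split}). A transversality argument shows that, for almost every initial surface, this step can always be repeated (Section \ref{sec:verify}). In the limit all vertical saddle connections disappear and the $k$ measures survive (Section \ref{sec:abstract}).

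The use of a sequence of slowly changing splittings goes back to Veech \cite{Veech69} and Masur and Smillie \cite{MS}. The new slit is the Dehn twist of the old one used by Cheung and Masur \cite{CM} in genus two. Coordinates adapted to splittings are due to Eskin, Masur and Zorich \cite{EMZ}, and the product dynamics of the pieces also plays a central role in \cite{GF}.

For the upper bound (Section \ref{sec:bounds}), the surfaces that avoid a large compact set up to time $T$ have measure at most about $e^{-T}$. A Rel deformation of size $e^{-T}$ does not affect this property. For horocycles the corresponding size is $e^{-2T}$, which is why the codimension here is $1$ and not $\frac12$.

\section{Background material}\label{sec:background}

\subsection{Strata and real Rel}
Throughout, $\hh$ is a stratum of translation surfaces with labeled zeros and arbitrary area, and $\hh_1$ is its unit area locus. After a marking is chosen, the classes $x=[\operatorname{Re}\om]$ and $y=[\operatorname{Im}\om]$ in $H^1(S,\Sigma;\R)$ are local coordinates on $\hh$, the \emph{period coordinates}. ``Almost every'' refers to Lebesgue measure in these coordinates, or to the induced Masur--Veech measure $\mu$ on $\hh_1$. Our statements are invariant under scaling, so the two readings agree. We write
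$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad (a_1,a_2)\times(b_1,b_2)=a_1b_2-a_2b_1,$$
and $r_\theta$ for the rotation by $\theta$.

We view $u\in\mathfrak R$ as the class in $H^1(S,\Sigma;\R)$ whose value on a path from $z$ to $z'$ is $u(z')-u(z)$. In this way $\mathfrak R$ is the kernel of $H^1(S,\Sigma;\R)\to H^1(S;\R)$, and $\Rel_u$ is the translation $(x,y)\mapsto(x+u,y)$ in period coordinates. It is defined for small $u$ uniformly on compact sets, it preserves area, and
\begin{equation}\label{eq:commute}
g_t\Rel_u=\Rel_{e^tu}g_t .
\end{equation}
Markings are always carried along Rel deformations. We use the following known facts.

\begin{enumerate}
\item[(A)] On the full measure set of surfaces without horizontal saddle connections, $\Rel$ is a continuous, measure preserving action of $\mathfrak R$ \cite{MW}.
\item[(B)] On each connected component of $\hh_1$ the measure $\mu$ is finite and $SL_2(\R)$-invariant, $g_t$ is mixing, and almost every vertical flow is uniquely ergodic. This includes strata with marked regular points and strata of tori \cite{Masur82,Veech82,Veech86}.
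\item[(C)] A stratum with a simple zero is connected \cite{KZ}, and remains so when the zeros are labeled \cite{Boissy}.
\item[(D)] If there is no vertical saddle connection, the vertical flow is minimal \cite{Keane}.
\item[(E)] If the vertical flow of $\om\in\hh_1$ is minimal and not uniquely ergodic, then $g_t\om$ eventually leaves every compact subset of $\hh_1$ as $t\to+\infty$ \cite{Masur92}.
\end{enumerate}

\subsection{Asymptotic cycles}
A finite invariant measure $\nu$ of the vertical flow has an \emph{asymptotic cycle} $A_\nu\in H_1(S;\R)$. Its pairing with a closed form $\alpha$ is the integral with respect to $\nu$ of $\int_\gamma\alpha$, where $\gamma$ is the orbit segment of length one starting at the variable point. Thus $y(A_\nu)$ is the total mass of $\nu$. The asymptotic cycle of area is the functional $\alpha\mapsto\int_Sdx\wedge\alpha$, so it is unchanged by Rel. We need one more fact, due to Katok \cite{Katok}.

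\begin{enumerate}
\item[(F)] If there is no vertical saddle connection, the map $\nu\mapsto A_\nu$ is injective.
\end{enumerate}

Let $C(\om)\subset H_1(S;\R)$ be the set of asymptotic cycles of invariant probability measures. A family of sets $C(u)$ is \emph{upper semicontinuous} if, for every $u$ and $\eps>0$, the set $C(u')$ lies in the $\eps$-neighborhood of $C(u)$ whenever $u'$ is close enough to $u$.

\begin{lem}\label{lem:usc}
Suppose that $\om$ has no horizontal saddle connection and that $x$ is injective on $H_1(S;\Z)$. Then the sets $C(\Rel_u\om)$ are compact and convex, and upper semicontinuous in $u\in\mathfrak R$.
\end{lem}

\begin{proof}
Every $\Rel_u\om$ satisfies the hypotheses, so it is enough to argue at $u=0$. Call a continuous path $\gamma$ \emph{vertical} if $\int_{\gamma|[a,b]}\om=i(b-a)$ for all $a<b$. It may pass through zeros. The vertical paths defined on $\R$ form a compact space, on which translation of the parameter is a continuous flow, and every finite vertical path extends to one of them. No vertical path visits a zero twice, since it would then contain a loop with $x=0$ and $y>0$. By Poincar\'e recurrence, an invariant probability measure on the path space gives no mass to the paths that meet $\Sigma$. These measures are therefore the invariant probability measures of the vertical flow, and $C(\om)$ is compact and convex.

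For a closed form $\alpha$, let $M_L(\om,\alpha)$ be the maximum of $\int_\gamma\alpha$ over vertical paths of length $L$. Then
\begin{equation}\label{eq:support}
\max_{A\in C(\om)}\alpha(A)=\inf_{L\in\mathbb N}\frac{M_L(\om,\alpha)}{L}.
\end{equation}
Indeed, invariance gives $\le$. For $\ge$, take a weak limit of the uniform measures along maximizing paths as $L\to\infty$. All of this applies to any form that is locally the differential of a Lipschitz function.

Let $u_n\to0$ and $\om_n=\Rel_{u_n}\om$. Triangulate $\om$ by saddle connections. For large $n$ there are piecewise affine homeomorphisms $f_n$ from $\om_n$ to $\om$ that respect the markings and whose derivatives tend to the identity. If $\gamma_n$ is a vertical path of length $L$ in $\om_n$, a subsequence of $f_n\circ\gamma_n$ converges uniformly to a vertical path in $\om$, and the integrals of $\alpha$ converge. Hence $\limsup M_L(\om_n,f_n^*\alpha)\le M_L(\om,\alpha)$. By \eqref{eq:support},
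$$\limsup_{n\to\infty}\ \max_{A\in C(\om_n)}\alpha(A)\le\max_{A\in C(\om)}\alpha(A)\qquad\text{for all }\alpha\in H^1(S;\R).$$
So the sets $C(\om_n)$ are uniformly bounded, and all their limit points lie in the compact convex set $C(\om)$.
\end{proof}

\section{Abstract setup}\label{sec:abstract}

Let $E$ be a finite dimensional normed space and $y$ a linear functional on $E$. Call $\mathbf A=(A_0,\dots,A_{k-1})\in E^k$ a \emph{frame} if the $A_j$ are linearly independent and all $y(A_j)$ are positive. Frames form an open subset of $E^k$. Let $\Delta(\mathbf A)$ be the simplex with vertices $A_j/y(A_j)$.

\begin{prop}\label{prop:abstract}
Let $V$ be a real vector space with basis $e_1,\dots,e_m$, and let $C(u)$, $u\in V$, be an upper semicontinuous family of compact subsets of $E$. Let $\mathcal S$ be a set of pairs $(u,\mathbf A)$, where $u\in V$ and $\mathbf A$ is a frame, such that:
\begin{enumerate}
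\item The points $u$ that occur in $\mathcal S$ are dense in $V$.
\item For $(u,\mathbf A)\in\mathcal S$ we have $C(u)=\Delta(\mathbf A)$, and $\sum_jA_j$ equals a fixed vector $A_*$.
\item For every $(u,\mathbf A)\in\mathcal S$, every $l\le m$ and every $\eps>0$, there is $(u+we_l,\mathbf A')\in\mathcal S$ with $0<w<\eps$ and $\|\mathbf A'-\mathbf A\|<\eps$.
\end{enumerate}
Let $H_1,H_2,\dots$ be affine hyperplanes of $V$. Then for a dense set of $u\in V\setminus\bigcup H_n$ there is a frame $\mathbf A$ with $C(u)=\Delta(\mathbf A)$ and $\sum_jA_j=A_*$.
\end{prop}

\begin{proof}
Let $D_0\subset V$ be a closed ball of positive radius, and choose $(u_1,\mathbf A^1)\in\mathcal S$ with $u_1$ in its interior. Fix $\delta>0$ so that every tuple at distance at most $\delta$ from $\mathbf A^1$ is a frame. We construct pairs $(u_n,\mathbf A^n)\in\mathcal S$ and closed balls $D_n\subset D_{n-1}$, centered at $u_n$ and of positive radius at most $1/n$, such that for $n\ge1$:
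\begin{itemize}
\item $C(u)$ lies in the $1/n$-neighborhood of $\Delta(\mathbf A^n)$ for all $u\in D_n$;
\item $\|\mathbf A^{n+1}-\mathbf A^n\|<2^{-n}\delta$;
\item $D_{n+1}$ is disjoint from $H_n$.
\end{itemize}
The first requirement holds once $D_n$ is small enough, by Condition 2 and upper semicontinuity. If $u_n\notin H_n$, keep the same pair at the next step. If $u_n\in H_n$, choose $e_l$ not parallel to $H_n$, and use Condition 3 to get a pair with $u_{n+1}$ in the interior of $D_n$ and off $H_n$. In both cases take $D_{n+1}$ small enough.

Let $u$ be the point common to all the $D_n$, and let $\mathbf A=\lim\mathbf A^n$. Then $u$ lies in $D_0$ and on no $H_n$, and $\mathbf A$ is a frame with sum $A_*$. The first requirement gives $C(u)\subset\Delta(\mathbf A)$. Since $u_n\to u$ and $C(u_n)=\Delta(\mathbf A^n)$, upper semicontinuity at $u$ gives the reverse inclusion.
\end{proof}

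\section{The surfaces we pass through}\label{sec:split}

In this section and the next, $\hh$, $k$, the zeros $p_j,q_j$ and the subspace $V$ are as in Theorem \ref{thm:k}. Let $e_1,\dots,e_{k-1}$ be the basis of $V$ that \eqref{eq:transverse} sends to the standard basis. Fix a norm on $E=H_1(S;\R)$.

\subsection{Splittings}
Let $Y$ be a translation surface of genus $g-k+1$ whose zeros have the labels and orders of the zeros of $\hh$ other than the $p_j$ and $q_j$. Mark regular points $p_1,\dots,p_{k-1}$ on $Y$. Let $T_1,\dots,T_{k-1}$ be flat tori and let $s_1,\dots,s_{k-1}\in\R^2$ be nonzero. Suppose that the segments in $Y$ starting at $p_j$ with holonomy $s_j$ are embedded, pairwise disjoint and free of zeros, and that a segment with holonomy $s_j$ embeds in $T_j$. Slit $Y$ and $T_j$ along these segments and glue crosswise. The initial and terminal points of the $j$th slit become simple zeros, which we label $p_j$ and $q_j$. The result is a surface
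$$\om(Y,\mathbf T,\mathbf s)\in\hh .$$
We have $H_1(S)=H_1(Y)\oplus\bigoplus_jH_1(T_j)$. The periods of $Y$ (relative to its zeros and marked points), the periods of the $T_j$, and the vectors $s_j$ together form a system of period coordinates on $\hh$ near this surface.

\begin{defin}
A \emph{splitting} of $\om$ is a presentation $\om=\om(Y,\mathbf T,\mathbf s)$ in which every $s_j$ is vertical, pointing up or down. It is \emph{typical} if
\begin{itemize}
\item the vertical flows of $Y$ and of all the $T_j$ are uniquely ergodic, and
\item for each $j$, the orbit $(g_tY,g_tT_j)$ visits every nonempty open subset of $\mathcal Y\times\mathcal T_j$ at arbitrarily large times.
\end{itemize}
Here $\mathcal Y$ is the set of surfaces of the same area as $Y$ in the component of its stratum (with marked points), and $\mathcal T_j$ is the space of tori of the same area as $T_j$.
\end{defin}

A product of mixing flows is ergodic. So by (B), these conditions hold for almost every $(Y,\mathbf T)$.

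\subsection{The frame of a splitting}
The $k$ pieces of a splitting are invariant under the vertical flow. Let $A_0$ be the asymptotic cycle of area restricted to $Y$, and $A_j$ that of area restricted to $T_j$.

\begin{lem}\label{lem:frame}
The tuple $\mathbf A=(A_0,\dots,A_{k-1})$ is a frame, and its sum is the asymptotic cycle of area. If $a,v$ is a basis of $H_1(T_j;\Z)$ whose holonomies satisfy $a\times v>0$, then
\begin{equation}\label{eq:cycle}
A_j=x(a)\,v-x(v)\,a .
\end{equation}
If the splitting is typical, then $C(\om)=\Delta(\mathbf A)$.
\end{lem}

\begin{proof}
A closed form that vanishes on the homology of a piece is exact on that piece, so it vanishes on the corresponding $A_j$. Hence the $A_j$ lie in different summands of $H_1(S;\R)$. Since $y(A_j)$ is the area of the piece, they form a frame. The functionals $x$ and $y$ are coordinates on $H_1(T_j;\R)$, and both sides of \eqref{eq:cycle} have $x=0$ and $y=\area(T_j)$. Finally, an invariant measure of $\om$ restricts to invariant measures of $Y$ and of the $T_j$. For a typical splitting these are multiples of area.
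\end{proof}

\subsection{Passing to a new splitting}
The next proposition is the main step.

\begin{prop}\label{prop:move}
Suppose that $\om$ has no horizontal saddle connection, and has a typical splitting with frame $\mathbf A$. For every $l\in\{1,\dots,k-1\}$ and $\eps>0$ there is $w\in(0,\eps)$ such that $\Rel_{we_l}\om$ has a splitting whose frame $\mathbf A'$ satisfies $\|\mathbf A'-\mathbf A\|<\eps$.
\end{prop}

\begin{proof}
Write $\om=\om(Y,\mathbf T,\mathbf s)$, and drop the index $l$ from $T_l$, $p_l$, $q_l$ and $e_l$. The values of $e$ at the zeros and marked points of $Y$ define a Rel vector $\bar e$ for $Y$. Comparing period coordinates, we see that $\Rel_{we}$ acts by applying $\Rel_{w\bar e}$ to $Y$ and adding $(w,0)$ to $s_l$. The tori and the other slits do not change. This description is valid as long as the slits stay embedded, disjoint and free of zeros.

\smallskip
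\noindent\emph{Step 1: the waiting time.}
Surfaces with rational periods are dense, and their vertical flows are periodic. After rescaling such a surface and moving $p$, we obtain $Y_*\in\mathcal Y$ on which the vertical leaf through $p$ is closed and contains no other marked point. Let $b$ be its length. There are $\rho>0$ and a neighborhood $\mathcal U$ of $Y_*$ such that, on every surface $\Rel_{w\bar e}Y_1$ with $Y_1\in\mathcal U$ and $|w|\le\rho$:
\begin{itemize}
\item this leaf persists as a closed geodesic $c$ through $p$;
\item the $3\rho$-neighborhood of $c$ is an embedded cylinder with no zero and no marked point other than $p$;
\item the discs of radius $\rho$ about the marked points are embedded, disjoint and free of zeros.
\end{itemize}
The holonomy $(c_1,c_2)$ of $c$ does not depend on $w$. Let $\eta>0$ satisfy
$$\eta<\min\{\tfrac12,\ b,\ \rho/5\},\qquad 10\eta^2<\area(T).$$
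If $\eta$ is small, the open subset of $\mathcal U$ on which
\begin{equation}\label{eq:c}
\eta<c_1<2\eta,\qquad b/2<c_2<2b
\end{equation}
is nonempty, because it contains $h_sY_*$ for $s=3\eta/2b$. The tori in $\mathcal T_l$ with a primitive class $v$ whose holonomy satisfies
\begin{equation}\label{eq:v}
\eta<v_1<2\eta,\qquad \eta<v_2<2\eta
\end{equation}
also form a nonempty open set. Since the splitting is typical, there are arbitrarily large $t$ for which $g_tY$ lies in the first set and $g_tT$ lies in the second. Fix such a $t$, so large that all slits of $g_t\om$ have length less than $\eta^2$. In Steps 2 and 3 all holonomies are measured after applying $g_t$, and we write $Y,T$ for $g_tY,g_tT$.

\smallskip
\noindent\emph{Step 2: opening the slit.}
Let $(0,\tau)$ be the $l$th slit of $g_t\om$, and put $w_0=c_1+v_1$. Then $2\eta<w_0<4\eta$. For $0\le w\le w_0$ the vector $(w,\tau)$ is shorter than $\rho$, so the slits in $\Rel_{w\bar e}Y$ stay embedded, disjoint and free of zeros. Also
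$$|(w,\tau)\times v|\le10\eta^2<\area(T).$$
Hence a vector of the period lattice of $T$ that lies on the segment from $0$ to $(w,\tau)$ is a multiple of $v$. It must be zero, since $|\tau|<v_2$. So the slit in $T$ stays embedded as well. Therefore $\om'=\Rel_{w_0e}g_t\om$ is glued from $Y_1=\Rel_{w_0\bar e}Y$ and the tori, with $l$th slit $s=(w_0,\tau)$. By \eqref{eq:c} and \eqref{eq:v},
$$s\times c>\eta b-2\eta^3>0,\qquad 0<2\eta^2-2\eta^3<s\times v<\area(T).$$

\smallskip
\noindent\emph{Step 3: the new slit.}
The closed geodesics of $Y_1$ parallel to $c$ that cross $s$ sweep out a parallelogram $R_Y$ with sides $s$ and $c$. It misses the other slits. Likewise $T$ contains a parallelogram $R_T$ with sides $s$ and $v$, whose complement is a cylinder. In $\om'$ the top of each parallelogram is glued to the bottom of the other, so together they form an annulus.

Let $\Gamma$ be the bi-infinite broken line with vertices
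$$\dots,\ -v,\ 0,\ c,\ c+v,\ 2c+v,\ \dots$$
The universal cover of the annulus is the region of the plane between $\Gamma$ and $\Gamma+s$. The vertices of $\Gamma$ are the lifts of $p$, and those of $\Gamma+s$ are the lifts of $q$. Since $c_1,v_1>0$, the line $\Gamma$ is a graph over the horizontal axis. It is invariant under translation by $c+v$, so $\Gamma+s=\Gamma+s'$, where
$$s'=s-c-v=(0,\ \tau-c_2-v_2)$$
points straight down. The region is thus the union of the vertical segments with holonomy $s'$ that start on $\Gamma$. The segments starting at $0$ and at $c$ project to two vertical saddle connections from $p$ to $q$. They cut the annulus into a parallelogram $R_Y'$ with sides $s',c$ and a parallelogram $R_T'$ with sides $s',v$.

The two sides of $R_Y'$ parallel to $c$ are the boundary curves of $Y_1\setminus R_Y$, and the two sides of $R_T'$ parallel to $v$ are the boundary curves of $T\setminus R_T$. Cut $\om'$ along the two saddle connections, and glue the vertical sides of each new parallelogram to one another. We obtain
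$$Y'=(Y_1\setminus R_Y)\cup R_Y',\qquad T'=(T\setminus R_T)\cup R_T'.$$
In each case a cylinder with regular boundary has been replaced by another of the same circumference. So $T'$ is a torus and $Y'$ has the same zeros as $Y$. Together with $s'$ and the unchanged tori and slits, they give a splitting of $\om'$. By \eqref{eq:commute}, applying $g_{-t}$ gives a splitting of $\Rel_{we}\om$, where $w=e^{-t}w_0<4\eta$.

\smallskip
\noindent\emph{Step 4: the change in the frame.}
Let $\sigma$ be a segment from $q$ to $p$ across the cylinder $T\setminus R_T$. Then $a=s+\sigma$ and $v$ form a positively oriented basis of $H_1(T)$, while $a'=s'+\sigma$ and $v$ form a positively oriented basis of $H_1(T')$. The relation $s'=s-c-v$ holds in the relative homology of the annulus, so $a'=a-c-v$ in $H_1(S)$. Let $x$ now denote the horizontal periods of the original surface $\om$. By \eqref{eq:cycle},
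\begin{equation}\label{eq:change}
A_l'-A_l=x(v)\,c-x(c)\,v .
\end{equation}
Here $x(c)=e^{-t}c_1$ and $x(v)=e^{-t}v_1$ are less than $2\eta e^{-t}$. On $g_t\om$ the classes $c$ and $v$ are represented by closed geodesics that avoid the slits. On $\om$ these geodesics have length at most $4be^t$. There is a constant $K$, depending only on $\om$, such that the class of any closed curve of length $L$ on $\om$ has norm at most $KL$. Therefore
$$\|A_l'-A_l\|\le16Kb\,\eta .$$
For $j\ne0,l$ we have $A_j'=A_j$ by \eqref{eq:cycle}. The sum of the frame is unchanged, so $A_0'-A_0=-(A_l'-A_l)$. The numbers $K$ and $b$ do not depend on $\eta$, so the proposition follows by taking $\eta$ small.
\end{proof}

\section{Verifying the assumptions of Proposition \ref{prop:abstract}}\label{sec:verify}

Proposition \ref{prop:move} does not say that the new splitting is typical. We deal with this by showing that almost every Rel orbit contains no other kind.

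\begin{lem}\label{lem:typical}
For almost every $\om\in\hh$, every splitting of every surface $\Rel_u\om$ with $u\in V$ is typical.
\end{lem}

\begin{proof}
Cover the space of marked triples $(Y,\mathbf T,\mathbf s)$ by countably many period charts. Each chart is an open subset of $H^1(S,\Sigma;\R^2)$. In a given chart the splittings lie in the linear subspace $L$ defined by $x(s_1)=\dots=x(s_{k-1})=0$. The linear map from $L$ to the periods of $(Y,\mathbf T)$ is onto, so the splittings that are not typical form a null subset $N$ of $L$. Since \eqref{eq:transverse} is an isomorphism, $V$ is a complement of $L$. By Fubini's theorem, $N+V$ is null in $H^1(S,\Sigma;\R^2)$. If the conclusion fails for $\om$, the periods of $\om$ lie in one of these countably many null sets.
\end{proof}

\begin{lem}\label{lem:dense}
For almost every $\om\in\hh$, the set of $u\in V$ for which $\Rel_u\om$ has a splitting is dense in $V$.
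\end{lem}

\begin{proof}
The zeros other than the $p_j,q_j$ have total order $2(g-k+1)-2$. So a surface $Y$ as in Section \ref{sec:split} exists, and $\hh_1$ contains a surface with a splitting. By \eqref{eq:transverse}, this surface has a neighborhood $U$ such that every $\om_1\in U$ acquires a splitting after applying $\Rel_u$ for some $u\in V$ with $\|u\|<1$. By (B) and (C), for almost every $\om$ there are arbitrarily large $t$ with $g_t\om\in U$. The flow $g_t$ takes splittings to splittings, so \eqref{eq:commute} shows that $0$ is in the closure of our set. By (A), we may apply this to $\Rel_u\om$ for all $u$ in a countable dense subset of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Almost every $\om$ satisfies the two lemmas above, has no horizontal saddle connection, and has $x$ injective on $H_1(S,\Sigma;\Z)$. Fix such an $\om$. Put $C(u)=C(\Rel_u\om)$, which is upper semicontinuous by Lemma \ref{lem:usc}. Let $\mathcal S$ consist of the pairs $(u,\mathbf A)$ such that $\mathbf A$ is the frame of a splitting of $\Rel_u\om$. All these splittings are typical. Conditions 1, 2 and 3 of Proposition \ref{prop:abstract} are then given by Lemma \ref{lem:dense}, Lemma \ref{lem:frame} and Proposition \ref{prop:move} respectively. The vector $A_*$ is the asymptotic cycle of area.

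For each nonzero $\gamma\in H_1(S,\Sigma;\Z)$, the set
\begin{equation}\label{eq:walls}
\{u\in V: x(\gamma)+u(\gamma)=0\}
\end{equation}
is either empty or an affine hyperplane, because $x(\gamma)\ne0$. Add these hyperplanes to the given ones, and let $u$ and $\mathbf A$ be as in the conclusion of Proposition \ref{prop:abstract}. Then $\Rel_u\om$ has no vertical saddle connection, so its vertical flow is minimal by (D). By (F), its invariant probability measures form a convex set affinely isomorphic to $\Delta(\mathbf A)$. This simplex has $k$ extreme points. Normalized area corresponds to $A_*/y(A_*)$, which is not one of them.
\end{proof}

\section{Bounds for Hausdorff dimension}\label{sec:bounds}

\subsection{A technical lemma}
We use the following inequality of Eskin and Masur \cite{EM} and Athreya \cite{Athreya}; see also \cite{AG}.

\begin{thm}\label{thm:margulis}
For every small $\delta>0$ there is $C_\delta$ with the following property. For each large $\tau$ there are a constant $B$ and a function $f:\hh_1\to[1,\infty)$, bounded on compact sets and with relatively compact sublevel sets, such that
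$$\frac1{2\pi}\int_0^{2\pi}f(g_\tau r_\theta\om)\,d\theta\le C_\delta\,e^{-(1-\delta)\tau}f(\om)+B\qquad\text{for all }\om\in\hh_1.$$
For $\gamma$ in a compact subset of $SL_2(\R)$, the ratio $f(\gamma\om)/f(\om)$ is bounded independently of $\om$ and $\tau$.
\end{thm}

The next lemma is a standard kind of consequence. We include the proof because we need the precise exponent.

\begin{lem}\label{lem:tail}
For every small $\eps>0$ there is a compact $K\subset\hh_1$ such that, for every compact $K_0\subset\hh_1$, the sets
$$E_T=\{\om\in K_0: g_t\om\notin K\text{ for all }t\in[0,T]\}$$
satisfy $\mu(E_T)=O(e^{-(1-\eps)T})$.
\end{lem}

\begin{proof}
Take $\delta=\eps/2$. For $|s|\le1$ we can write $h_s=\ell_sr_{-\arctan s}$ with $\ell_s$ lower triangular, and the matrices $g_\tau\ell_sg_{-\tau}$ stay bounded for $\tau\ge0$. Theorem \ref{thm:margulis} therefore gives
$$\frac12\int_{-1}^1f(g_\tau h_s\om)\,ds\le C'\bigl(e^{-(1-\delta)\tau}f(\om)+B\bigr),$$
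with $C'$ independent of $\tau$. Fix a large $\tau\ge1$ with $2C'\le e^{\delta\tau}$. Then fix $M$ so large that the right side is at most $e^{-(1-\eps)\tau}f(\om)$ whenever $f(\om)>M$. Let $K$ be the closure of $\{h_s\om:f(\om)\le M,\ |s|\le2\}$.

Let $s_1,s_2,\dots$ be independent and uniform on $[-1,1]$. Put $\om_0=\om$ and $\om_j=g_\tau h_{s_j}\om_{j-1}$. Iterating the inequality gives
\begin{equation}\label{eq:walk}
\mathbb P\bigl(f(\om_j)>M\text{ for }0\le j\le N\bigr)\le e^{-(1-\eps)N\tau}f(\om)/M .
\end{equation}
Let $\sigma=\sum_{j\ge1}e^{-2(j-1)\tau}s_j$, so that $|\sigma|\le2$. For each $j\ge0$ we have $g_{j\tau}h_\sigma\om=h_s\om_j$ for some $|s|\le2$. So if $h_\sigma\om\in E_{N\tau}$, the event in \eqref{eq:walk} occurs. By invariance of $\mu$,
$$\mu(E_{N\tau})=\int\mathbb P(h_\sigma\om\in E_{N\tau})\,d\mu(\om).$$
The integrand vanishes outside the compact set $\bigcup_{|s|\le2}h_sK_0$, on which $f$ is bounded. This proves the estimate for $T=N\tau$, which suffices because $E_T$ decreases with $T$.
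\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We work in $\hh_1$, with surfaces that have no horizontal saddle connection and whose class $x$ is injective on $H_1(S,\Sigma;\Z)$. By (D), the parameters with non-minimal vertical flow lie in the countably many hyperplanes \eqref{eq:walls}. By (E), it remains to bound the set of $u$ for which $g_t\Rel_u\om$ diverges.

Fix a small $\eps>0$. Take $K$ from Lemma \ref{lem:tail} and let $K'$ be a compact neighborhood of $K$. For a compact $K_1\subset\hh_1$ and $R>0$, put
$$D(\om)=\{u\in V:\ \|u\|\le R,\ \Rel_u\om\in K_1,\ g_t\Rel_u\om\notin K'\text{ for all }t\ge0\}.$$
We claim that, for almost every $\om$, the set $D(\om)$ has upper box dimension at most $m-1+2\eps$.

Let $K_0$ be a compact neighborhood of $K_1$. Choose $\rho\in(0,1)$ so that $\Rel_u$ maps $K$ into $K'$ and $K_1$ into $K_0$ whenever $\|u\|\le\rho$. Suppose that $u_0\in D(\om)$ and $\|u-u_0\|\le\rho e^{-T}$. For $0\le t\le T$,
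$$g_t\Rel_{u_0}\om=\Rel_{e^t(u_0-u)}\bigl(g_t\Rel_u\om\bigr)$$
is outside $K'$, so $g_t\Rel_u\om$ is outside $K$. Hence $\Rel_u\om\in E_T$. It follows that the $\rho e^{-T}$-neighborhood of $D(\om)$ has volume at most
$$F_T(\om)=\operatorname{vol}\{u\in V:\ \|u\|\le R+1,\ \Rel_u\om\in E_T\}.$$
By (A) and Lemma \ref{lem:tail}, $\int F_T\,d\mu=O(e^{-(1-\eps)T})$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\om$ satisfies $F_T(\om)\le e^{-(1-2\eps)T}$ for all large integers $T$. This proves the claim.

If $g_t\Rel_u\om$ diverges, then $e^Nu\in D(g_N\om)$ for some integers $N,R$ and some $K_1$ from a fixed compact exhaustion of $\hh_1$. So for almost every $\om$, the divergent parameters are covered by countably many sets of upper box dimension at most $m-1+2\eps$. Let $\eps\to0$ along a sequence.
\end{proof}

\subsection{Corollaries}
We now deduce the remaining theorems, and translate them to interval exchange transformations.

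\subsubsection{Proof of Theorem \ref{thm:dim}}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, write $V=\R e\oplus W$. All zeros are simple, so $e$ takes different values at two simple zeros, and Theorem \ref{thm:k} applies to $\R e$ with $k=2$. The hyperplanes of a line are its points. Thus, for almost every $\om$, the set $\nue(\om,\R e)$ is uncountable in every interval. By (A) and Fubini's theorem, for almost every $\om$ the same is true of $\nue(\Rel_w\om,\R e)$ for almost every $w\in W$.

Fix such an $\om$ and a nonempty open set $O\subset V$. The projection of $\nue(\om,V)\cap O$ to $W$ has uncountable fibers over a set of positive measure. But if a set has finite $(m-1)$-dimensional Hausdorff measure, then almost all of its fibers over $W$ are finite \cite[Theorem 7.7]{Mattila}. So $\nue(\om,V)\cap O$ is not a countable union of such sets. In particular, its dimension is at least $m-1$.\qed

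\subsubsection{Proof of Theorem \ref{thm:class}}
Let $2\le k\le g$. In the principal stratum we can choose $2(k-1)\le2g-2$ distinct zeros $p_j,q_j$. Let $V$ be spanned by the indicator functions of the $q_j$. By Theorem \ref{thm:k}, almost every marked surface in this stratum has a Rel deformation whose vertical flow is minimal with exactly $k$ ergodic measures. For $k=1$ the same holds by (B) and (D).

The map $\om\mapsto[\operatorname{Re}\om]\in H^1(S;\R)$ is constant along Rel, and is a linear surjection in period coordinates. By Fubini's theorem, the conclusion holds for almost every class in its image. This image has full measure. Indeed, on a fixed Riemann surface the map is a real linear isomorphism from the holomorphic one-forms to $H^1(S;\R)$, and by Bertini's theorem the forms with a multiple zero lie in a proper algebraic subset.\qed

\subsubsection{Interval exchanges}
Let $\pi$ be an irreducible permutation of $d=4g-3$ letters whose suspensions lie in the principal stratum in genus $g\ge2$. The interval exchange $T_{\lambda,\pi}$ with lengths $\lambda\in\R^d_+$ translates its $i$th interval by $(\Omega\lambda)_i$, where $\Omega$ is a matrix that depends only on $\pi$. The space $\ker\Omega$ has dimension $2g-3$.

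\begin{cor}
For almost every $\lambda\in\R^d_+$, consider the maps $T_{\lambda',\pi}$ with the same translations, that is, with $\Omega\lambda'=\Omega\lambda$. For every $k\le g$, one of them is minimal with exactly $k$ ergodic measures. Those that are minimal and not uniquely ergodic form a set of Hausdorff dimension $2g-4$.
\end{cor}

\begin{proof}
The length and height data of Veech's suspensions \cite{Veech82} are period coordinates, and $T_{\lambda,\pi}$ is a section of the vertical flow. Up to sign, the translations are the horizontal periods of the first return loops, and these loops generate $H_1(S)$. So $\ker\Omega$ is identified with $\mathfrak R$, and changing $\lambda$ by $u\in\ker\Omega$ with the heights fixed is the deformation $\Rel_u$. Now apply Theorem \ref{thm:dim}, Theorem \ref{thm:k}, fact (B) and Fubini's theorem.
\end{proof}

\end{document}
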